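\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Elo}{E_{\mathrm{lo}}}
\DeclareMathOperator{\LO}{LO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Universality for left-orderings of free groups]{A short proof of universality for left-orderings of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Calderoni and Clay: for $n\geq 2$, conjugacy of left-orderings of the free group $\FF_n$ is a universal countable Borel equivalence relation. An arbitrary countable Borel equivalence relation is embedded in one step, using automorphisms of a free subgroup that invert some of its basis elements. The only results we quote are the Feldman--Moore theorem and the bi-orderability of free groups.
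\end{abstract}

\maketitle

\section{Introduction}

A \emph{left-ordering} of a group $G$ is a strict total order preserved by left multiplication. We identify it with its \emph{positive cone} $P=\{g\in G: g>1\}$. The sets that occur as positive cones are characterized by two conditions:
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]
\item $P$ is closed under multiplication;
\item $G$ is the disjoint union of $P$, $P^{-1}$ and $\{1\}$.
\end{enumerate}
The order is a \emph{bi-ordering}, meaning that right multiplication preserves it too, exactly when $P$ is invariant under conjugation.

For countable $G$, the positive cones form a compact subset $\LO(G)$ of $2^G$, on which $G$ acts continuously by $P\mapsto gPg^{-1}$. We write $\Elo(G)$ for the orbit equivalence relation. This action is the main tool in Witte Morris's proof that amenable left-orderable groups are locally indicable~\cite{WM06}. Deroin, Navas, and Rivas asked whether its orbit space can fail to be a standard Borel space~\cite[Question~2.2.11]{DerNavRiv}. Calderoni and Clay~\cite{CalCla22} showed that it can, and that for free groups the failure is as severe as possible.

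To state their result, let $E$ and $E'$ be equivalence relations on standard Borel spaces $X$ and $X'$. A \emph{Borel reduction} of $E$ to $E'$ is a Borel map $f\colon X\to X'$ with
\[
x\mathrel{E}y\iff f(x)\mathrel{E'}f(y),
\]
and $E\leq_B E'$ means that one exists. A Borel equivalence relation is \emph{countable} if its classes are countable, as is the case for $\Elo(G)$. Such a relation is \emph{universal} if every countable Borel equivalence relation has a Borel reduction to it.

\begin{theorem}[Calderoni--Clay {\cite[Theorem~1.2]{CalCla22}}]\label{main}
Let $\FF_n$ be the free group of rank $n$, where $2\leq n\leq\infty$. Then $\Elo(\FF_n)$ is universal. Moreover, the reductions can be taken to be injective.
\end{theorem}

The original proof passes through the chain of reductions
\[
E\leq_B E(\FF_2,2)\leq_B \Elo(C\mathbin{\mathrm{wr}}\FF_2)\leq_B \Elo(\FF_\infty)\leq_B \Elo(\FF_2)\leq_B \Elo(\FF_n),
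\]
where $E(\FF_2,2)$ is induced by the shift on $2^{\FF_2}$ and $C$ is a nontrivial countable bi-orderable group. The first link is a theorem of Dougherty, Jackson, and Kechris~\cite{DouJacKec}. The last two use the relative convexity of free factors~\cite{ADS18}, a description of relatively convex subgroups from~\cite{AntRiv}, malnormality, and a combinatorial construction of Thomas~\cite{Tho15}. The later extension to free products~\cite{CalCla24} takes the case of $\FF_2$ as an input. The subject is also treated in the notes~\cite[Section~6.2]{CalNotes}; we have not been able to compare that section with our argument.

We replace the whole chain by one explicit map, defined in the same way for every $n$. The shift theorem, the wreath product, and the results on convex and malnormal subgroups are not needed. A point $x$ determines an automorphism of a free subgroup of $\FF_n$, and we apply this automorphism to a fixed bi-ordering. The signs of the elements $a^iba^{-i}$, for two generators $a$ and $b$, then recover $x$. The position of the first negative one rules out all unwanted conjugacies.

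Several ingredients have earlier sources. From~\cite{CalCla22} we keep the use of lexicographic orderings, the idea of storing information in the signs of conjugate elements, and the subgroup generated by the $a^iba^{-i}$. Coding a point by the translates of separating sets that contain it is a standard device; see~\cite[Section~1]{DouJacKec}. Conjugates of a free generator also serve for coding in work on conjugacy of subgroups, where Gao~\cite{Gao00} gave a short proof of a universality theorem of Thomas and Velickovic~\cite{ThoVel}. The action of automorphisms on orderings is studied in~\cite{Kob11,ClaZab}.

\section{Some standard results}

These are the two theorems that we use without proof.

\begin{theorem}[Feldman--Moore {\cite[Theorem~1]{FelMoo}}]\label{FM}
Every countable Borel equivalence relation on a standard Borel space is the orbit equivalence relation of a Borel action of a countable group.
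\end{theorem}

\begin{theorem}[see {\cite[Theorem~3.4]{ClaRol}}]\label{BO}
Every countable free group has a bi-ordering.
\end{theorem}

We also need two textbook lemmas, whose proofs we include.

\begin{lemma}\label{lex}
Let $q\colon G\to G'$ be a homomorphism, and let $R$ and $R'$ be positive cones of $\ker q$ and $G'$ respectively. Then $R\cup q^{-1}(R')$ is a positive cone of $G$.
\end{lemma}

\begin{proof}
A product of two elements of this set lies in $R$ if both factors do, and in $q^{-1}(R')$ otherwise. Furthermore, $q^{-1}(R')$ and its inverse partition $G\setminus\ker q$, while $R$ and its inverse partition $\ker q\setminus\{1\}$.
\end{proof}

\begin{lemma}\label{basis}
Let $G$ be free with basis $Y\sqcup Z$, and put $H=\langle Y\rangle$. Then $G=K\rtimes H$, where $K$ is free with basis $(hzh^{-1})_{h\in H,\,z\in Z}$.
\end{lemma}

\begin{proof}
Let $L$ be the free group on the set $H\times Z$, with $H$ acting by left multiplication on the first coordinate. There is a homomorphism $L\rtimes H\to G$ that is the identity on $H$ and sends $(h,z)$ to $hzh^{-1}$. The homomorphism $G\to L\rtimes H$ that fixes $Y$ and sends $z$ to $(1,z)$ is its inverse, as one checks on generators.
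\end{proof}

\section{Universality of \texorpdfstring{$\Elo(\FF_n)$}{Elo(Fn)}}

Fix a basis $S$ of $\FF_n$ and distinct $a,b\in S$, and put $b_i=a^iba^{-i}$ for $i\in\ZZ$. By Lemma~\ref{basis} we have $\FF_n=N\rtimes\langle a\rangle$, where $N$ is free on the elements $a^isa^{-i}$ with $i\in\ZZ$ and $s\in S\setminus\{a\}$. Split this basis of $N$ into $Y=\{b_i:i<0\}$ and its complement $Z$, so that $b_i\in Z$ for $i\geq0$. A second application of the lemma gives
\[
\FF_n=(K\rtimes H)\rtimes\langle a\rangle,\qquad H=\langle b_i:i<0\rangle\cong\FF_\infty,
\]
where $K$ is free with basis $(hzh^{-1})_{h\in H,\,z\in Z}$. Thus each element of $\FF_n$ is uniquely of the form $a^mkh$ with $m\in\ZZ$, $k\in K$ and $h\in H$.

By Theorem~\ref{BO}, choose a conjugation-invariant positive cone $P$ of $\FF_n$. Replacing $P$ by $P^{-1}$ if necessary, we may assume that $b\in P$, so that $b_i\in P$ for all $i$. Set
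\[
Q=\{a^mkh: m>0\}\cup\{kh: h\in P\}.
\]

Now suppose that $H$ acts in a Borel way on a standard Borel space $X$. Choose Borel sets $U_0,U_1,U_2,\dots$ that separate the points of $X$, with $U_0=X$. For $x\in X$, let $\sigma_x$ be the automorphism of $K$ that inverts the basis elements
\[
hb_ih^{-1}\qquad\text{with } h\in H,\ i\geq 0\text{ and } x\in h\cdot U_i,
\]
and fixes all the others. Define
\[
P_x=\sigma_x(P\cap K)\cup Q.
\]
Since $\sigma_x(P\cap K)$ is a positive cone of $K$, Lemma~\ref{lex} applied to $N\to H$ and then to $\FF_n\to\langle a\rangle$ shows that $P_x\in\LO(\FF_n)$.

\begin{proposition}\label{key}
The map $x\mapsto P_x$ is Borel, and for every $x\in X$:
\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]
\item\label{conj} $(kh)P_x(kh)^{-1}=P_{h\cdot x}$ for all $k\in K$ and $h\in H$;
\item\label{signs} $\{i\in\ZZ: b_i\notin P_x\}=\{i\geq 0: x\in U_i\}$.
\end{enumerate}
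\end{proposition}

\begin{proof}
Fix $g\in\FF_n$. If $g\notin K$, the condition $g\in P_x$ does not depend on $x$. If $g\in K$, it says that $\sigma_x^{-1}(g)\in P$. As $g$ involves only finitely many basis elements of $K$, the set $\{x:g\in P_x\}$ is then a finite Boolean combination of the sets $h\cdot U_i$. Hence the map is Borel.

\ref{conj} Conjugation by $N$ preserves the exponent $m$, and it changes the $H$-coordinate of an element of $N$ to a conjugate. It therefore preserves $Q$. Next, $\sigma_x(P\cap K)$ is the image of a bi-ordering of $K$ under an automorphism, so it is preserved by conjugation by $K$.

It remains to conjugate $\sigma_x(P\cap K)$ by $h\in H$. This conjugation sends the basis element $wzw^{-1}$ of $K$ to $(hw)z(hw)^{-1}$, and $x\in w\cdot U_i$ if and only if $h\cdot x\in hw\cdot U_i$. Thus the identity
\[
h\,\sigma_x(g)\,h^{-1}=\sigma_{h\cdot x}(hgh^{-1})
\]
holds on the basis of $K$, and hence for all $g\in K$. Since $h$ normalizes $P\cap K$, we obtain $h\,\sigma_x(P\cap K)\,h^{-1}=\sigma_{h\cdot x}(P\cap K)$.

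\ref{signs} If $i<0$, then $b_i\in P\cap H\subseteq Q\subseteq P_x$. If $i\geq0$, then $b_i\in P\cap K$, so $P_x$ contains $\sigma_x(b_i)$. This element is $b_i^{-1}$ when $x\in U_i$, and $b_i$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be a countable Borel equivalence relation on $X$. Every countable group is a quotient of $H$, so by Theorem~\ref{FM} the relation $E$ is induced by a Borel action of $H$. Consider the Borel map $x\mapsto P_x$ built from this action. It is injective by Proposition~\ref{key}\ref{signs}, since the $U_i$ separate points. If $x\mathrel{E}y$, then $P_x$ and $P_y$ are conjugate by Proposition~\ref{key}\ref{conj}.

Conversely, suppose that $P_y=gP_xg^{-1}$, and write $g=a^mkh$. Then
\[
P_y=a^mP_{h\cdot x}\,a^{-m}.
\]
Since $U_0=X$, Proposition~\ref{key}\ref{signs} shows that for both $P_y$ and $P_{h\cdot x}$, the least $i$ such that $b_i$ is negative is $0$. Conjugation by $a^m$ sends $b_i$ to $b_{i+m}$, so it increases this least index by $m$. Therefore $m=0$ and $P_y=P_{h\cdot x}$. By injectivity $y=h\cdot x$, and so $x\mathrel{E}y$.
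\end{proof}

The same map gives a topological version of the theorem.

\begin{corollary}
Let $2\leq n\leq\infty$, and let a countable group act by homeomorphisms on the Cantor set $X$. Then its orbit equivalence relation is reduced to $\Elo(\FF_n)$ by a homeomorphism of $X$ onto a closed subset of $\LO(\FF_n)$.
\end{corollary}

\begin{proof}
Lift the action to $H$ and take the $U_i$ clopen. The sets $\{x:g\in P_x\}$ are then clopen, so $x\mapsto P_x$ is a continuous injection of a compact space into a Hausdorff space.
\end{proof}

\begin{remark}
The Borel complexity of $\Elo(\FF_n)$ is already attained on orderings that all agree outside the subgroup $K$ and restrict to bi-orderings of $K$. Indeed, $P_x\setminus K=Q$ and $P_x\cap K=\sigma_x(P\cap K)$ for every $x$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADS18}
Yago Antol\'{\i}n, Warren Dicks, and Zoran \v{S}uni\'{c}.
\newblock Left relatively convex subgroups.
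\newblock In {\em Topological methods in group theory}, volume 451 of {\em London Math. Soc. Lecture Note Ser.}, pages 1--18. Cambridge Univ. Press, 2018.

\bibitem{AntRiv}
Yago Antol\'{\i}n and Crist\'obal Rivas.
\newblock The space of relative orders and a generalization of Morris indicability theorem.
\newblock {\em J. Topol. Anal.}, 13(1):75--85, 2021.

\bibitem{CalNotes}
Filippo Calderoni.
\newblock {\em Orderable groups}.
\newblock Lecture notes, July 2026. \url{https://sites.math.rutgers.edu/~fc327/orderable.pdf}.

\bibitem{CalCla22}
Filippo Calderoni and Adam Clay.
\newblock Borel structures on the space of left-orderings.
\newblock {\em Bull. Lond. Math. Soc.}, 54(1):83--94, 2022. arXiv:2002.02565.

\bibitem{CalCla24}
Filippo Calderoni and Adam Clay.
\newblock The Borel complexity of the space of left-orderings, low-dimensional topology, and dynamics.
\newblock {\em J. Lond. Math. Soc. (2)}, 110, 2024. arXiv:2305.03927.

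\bibitem{ClaRol}
Adam Clay and Dale Rolfsen.
\newblock {\em Ordered groups and topology}, volume 176 of {\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, 2016.

\bibitem{ClaZab}
Adam Clay and Sina Zabanfahm.
\newblock Automorphisms acting on the left-orderings of a bi-orderable group.
\newblock {\em New York J. Math.}, 23:67--82, 2017.

\bibitem{DerNavRiv}
Bertrand Deroin, Andr\'{e}s Navas, and Crist\'{o}bal Rivas.
\newblock {\em Groups, orders, and dynamics}.
\newblock arXiv:1408.5805, version of 2016.

\bibitem{DouJacKec}
Randall Dougherty, Stephen Jackson, and Alexander~S. Kechris.
\newblock The structure of hyperfinite Borel equivalence relations.
\newblock {\em Trans. Amer. Math. Soc.}, 341(1):193--225, 1994.

\bibitem{FelMoo}
Jacob Feldman and Calvin~C. Moore.
\newblock Ergodic equivalence relations, cohomology, and von Neumann algebras.~I.
\newblock {\em Trans. Amer. Math. Soc.}, 234(2):289--324, 1977.

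\bibitem{Gao00}
Su Gao.
\newblock Coding subset shift by subgroup conjugacy.
\newblock {\em Bull. London Math. Soc.}, 32(6):653--657, 2000.

\bibitem{Kob11}
Thomas Koberda.
\newblock Faithful actions of automorphisms on the space of orderings of a group.
\newblock {\em New York J. Math.}, 17:783--798, 2011.

\bibitem{WM06}
Dave~Witte Morris.
\newblock Amenable groups that act on the line.
\newblock {\em Algebr. Geom. Topol.}, 6:2509--2518, 2006.

\bibitem{Tho15}
Simon Thomas.
\newblock A descriptive view of unitary group representations.
\newblock {\em J. Eur. Math. Soc.}, 17:1761--1787, 2015.

\bibitem{ThoVel}
Simon Thomas and Boban Velickovic.
\newblock On the complexity of the isomorphism relation for finitely generated groups.
\newblock {\em J. Algebra}, 217(1):352--373, 1999.

\end{thebibliography}

\end{document}
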